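\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Pur}{\mathcal{P}}
\newcommand{\He}{\mathrm{He}}
\begin{document}

\title{Engineered optical nonlinearity at the dispersion limit of heralded-photon purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pure heralded photons are usually sought by pairing a Gaussian pump with a
Gaussian nonlinearity profile, a choice that is optimal when group-velocity
dispersion is neglected. In this paper we find the optimal pump and crystal
when the full dispersion relations are retained. At bandwidth $\sigma$, the
best Gaussian design generically leaves an impurity of order $\sigma^2$. We
give a skewed design of the same asymptotic brightness that lowers it to order
$\sigma^4$, and we prove that no source of bounded time--bandwidth product
improves on its leading coefficient. This coefficient is set by a single
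explicit function of the dispersion. The function vanishes identically exactly
when perfectly pure photons are possible, and we classify the dispersion
relations for which this happens.
\end{abstract}

\maketitle

In spontaneous parametric downconversion, a nonlinear crystal splits pump
photons into signal--idler pairs, and detecting one photon of a pair heralds
the other. Optical quantum information processing requires such photons from
independent sources to interfere \cite{Kok}, so they must be spectrally pure.
Filtering buys purity at the price of loss. It is better to emit a separable
two-photon state in the first place, which becomes possible when the group
velocities are suitably matched \cite{Grice,URen}.

Bra\'nczyk \emph{et al.}\ \cite{Branczyk} removed the side lobes of the
phase-matching function (PMF) by poling an approximately Gaussian nonlinearity
profile, and calculated purities of up to $0.99$. Duty-cycle modulation
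\cite{Dixon}, numerical optimisation \cite{Dosseva,Cui} and tracking algorithms
\cite{Tambasco,Graffitti,Schlosser} have since refined the poling. Together
with a Gaussian-shaped pump, it now gives a predicted purity of $0.9999$
\cite{Faleo}. Quesada and Bra\'nczyk \cite{QB} proved that, for linear
dispersion, only Gaussians give exact separability. They also showed
numerically that group-velocity dispersion degrades the purity for broad pumps.
Pump chirp can undo some of the resulting phase correlations \cite{URen}, and
special dispersion regimes can suppress further terms \cite{Corona}. To our
knowledge, however, neither the best attainable purity nor the design that
attains it is known for a general dispersive crystal.

In this paper, we determine both, for small bandwidth and with the pump group
velocity between those of the two photons. Gaussians turn out to be the wrong
target, since the optimal impurity is of the order of the square of theirs. We
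then find all dispersion relations for which the impurity can be removed
entirely.

We use the low-gain, collinear model of Ref.~\cite{Branczyk}, without
linearising the phase mismatch. Let $x$, $y$ and $p=x+y$ be the signal, idler
and pump detunings from an operating point. The joint spectral amplitude (JSA)
is
\begin{equation}\label{eq:jsa}
f(x,y)=\alpha(p)\,\Phi(\Delta),\qquad
\Delta=k_p(p)-k_s(x)-k_i(y)-k_g,\qquad
\Phi(\Delta)=\int\chi(z)e^{-i\Delta z}dz .
\end{equation}
Here $\alpha$ is the pump envelope, $\chi$ is the complex nonlinearity profile,
and the grating wavenumber $k_g\neq0$ makes $\Delta(0,0)=0$. The $k_j$ are
arbitrary real-analytic functions. We normalise $f$ on a sufficiently small
square window $W$ about the origin, which stays fixed as the bandwidth shrinks.
The purity $\Pur$ is the sum of the squared Schmidt probabilities of $f$.

Write $u_j=k_j'$ for the inverse group velocities, and
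\begin{equation}
a=\partial_x\Delta=u_p-u_s,\qquad b=\partial_y\Delta=u_p-u_i,\qquad
\Pi_j=\prod_{l\ne j}(u_j-u_l).
\end{equation}
We assume $ab<0$ and label the photons so that $a>0>b$. Then $(p,\Delta)$ are
local coordinates. The symbols $\partial_p$ and $\partial_\Delta$ always denote
derivatives with the other of these two coordinates held fixed. Dispersion
enters through three functions:
\begin{align}
M&=\frac{k_s''}{\Pi_s}+\frac{k_i''}{\Pi_i}-\frac{k_p''}{\Pi_p},\qquad
N=(a+b)k_p''+\frac{b^2k_s''-a^2k_i''}{a-b},\\
\kappa&=\sum_{j=s,i,p}\frac1{\Pi_j^2}
\Big[k_j'''-(k_j'')^2\sum_{l\ne j}\frac1{u_j-u_l}\Big].\label{eq:kappa}
\end{align}
In scale factors and expansion coefficients, these functions and $a,b$ are
evaluated at the origin.

Our design follows from two integrations. Regard $M$ and $ab$ as functions of
$(p,\Delta)$, and define $A$ and $B$ by
\begin{equation}\label{eq:AB}
A''(p)=-(ab)(p,0),\qquad B''(\Delta)=\exp\int_0^\Delta M(0,\Delta')\,d\Delta',
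\end{equation}
with $A,A',B,B'$ all zero at the origin. For a pump bandwidth $\sigma$, put
$w=\sigma\sqrt{|ab|}$ and take
\begin{equation}\label{eq:design}
\alpha=\exp\Big(-\frac{A(p)+\eta\,a^2b^2p^4}{2w^2}\Big),\quad
\Phi=\exp\Big(-\frac{B(\Delta)+\eta\,\Delta^4}{2w^2}\Big),\quad
\eta=\frac{|ab|(a+b)\,\kappa}{48(a^2-ab+b^2)} .
\end{equation}
Both functions are skewed Gaussians. Fourier transforming $\Phi$ gives, to
first order in $w$ at fixed $wz$,
\begin{equation}\label{eq:chi}
\chi(z)\propto\exp\Big[-w^2z^2+iM\big(\tfrac23w^4z^3-w^2z\big)\Big].
\end{equation}
The leading change to the crystal is therefore a parabolic variation of the
grating wavenumber beneath the usual Gaussian envelope. The scaled $\alpha$,
$\Phi$ and $\chi$ all tend to their Gaussian counterparts. At equal pump energy
and peak nonlinearity, the pair rate is thus $1+o(1)$ times that of the
Gaussian design.

Dispersion matters less for longer photons, so a fair comparison must fix the
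duration. We call a normalised JSA \emph{admissible} at duration $\tau$ if
\begin{equation}\label{eq:class}
\big\|\partial_x|f|\big\|\le\tau,\qquad
\big\|\partial_y|f|\big\|\le C_0\tau,\qquad
\int_W(x^2+y^2)|f|^2\le C_0^2/\tau^2,
\end{equation}
where $C_0$ is any sufficiently large constant. For every delay $T$ we have
$\|\partial_x|f|\|\le\|(\partial_x-iT)f\|$. The first condition therefore holds
whenever the signal photon has rms duration at most $\tau$. The other two bound
the idler duration and the time--bandwidth products. Nothing else is assumed
about the pump or the poling. The corresponding pump bandwidth is
\begin{equation}
\sigma=\frac1{2\tau}\sqrt{\frac{a-b}{|b|}} .
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Let $\Pur_\ast$ be the supremum of the
purity over all admissible JSAs of the form (\ref{eq:jsa}). Let $\Pur_G$ be the
supremum over those with Gaussian $|\alpha|$ and $|\Phi|$, of any widths,
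centres and spectral phases. As $\sigma\to0$,}
\begin{align}
1-\Pur_G&=\frac{N^2+|ab|^3M^2}{4|ab|(a-b)^2}\,\sigma^2+o(\sigma^2),\label{eq:PG}\\
1-\Pur_\ast&=\frac{a^4b^4\kappa^2}{8(a^2-ab+b^2)}\,\sigma^4+o(\sigma^4).\label{eq:Pstar}
\end{align}
\emph{The design (\ref{eq:design}) attains Eq.~(\ref{eq:Pstar}). If the Taylor
series of $\kappa$ at the origin starts at degree $n$, then $1-\Pur_\ast$ lies
between two positive multiples of $\sigma^{2n+4}$, and the same design attains
this order.}\medskip

Appendix~\ref{app:id} derives the identities that we need.
Appendix~\ref{app:upper} evaluates the designs, and Appendix~\ref{app:lower}
proves that they cannot be improved. Appendix~\ref{app:domain} shows that the
same performance is reached by a finite crystal whose nonlinearity takes only
the values $\pm1$.

Table~\ref{tab} specialises the result to symmetric group-velocity matching,
$b=-a$, the configuration considered in Ref.~\cite{Branczyk}. As an
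illustration, take $a=150$~fs/mm,
$(k_p'',k_s'',k_i'')=(200,40,60)$~fs$^2$/mm and
$(k_p''',k_s''',k_i''')=(150,300,300)$~fs$^3$/mm. These are round numbers, not
data for a particular crystal. For $\sigma=0.01$~rad/fs, or $\tau\approx71$~fs,
the leading terms are $1.7\times10^{-5}$ for the best Gaussian design and
$1.6\times10^{-9}$ for ours. Since the operating point has two free
frequencies, one may also look for a zero of $\kappa$, where the impurity falls
to $O(\sigma^6)$.

\begin{table}[h]
\caption{Leading impurity under symmetric group-velocity matching.}\label{tab}
\begin{tabular}{ll}
\hline
Design & $1-\Pur$\\
\hline
Best Gaussian pump and PMF &
$\sigma^2\big[(k_p''+k_s'')^2+(k_p''+k_i'')^2\big]/(32a^2)$\\
Eq.~(\ref{eq:design}), optimal &
$\sigma^4\big[2a(k_s'''+k_i'''+4k_p''')+3(k_s''^2-k_i''^2)\big]^2/(1536a^4)$\\
Eq.~(\ref{eq:design}), $\kappa(0,0)=0$ & $O(\sigma^6)$\\
Eq.~(\ref{eq:design}), $\kappa\equiv0$ & $0$\\
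\hline
\end{tabular}
\end{table}

The last row of the table can be characterised completely. Let $e_s=e_i=1$ and
$e_p=-1$.

\medskip\noindent\textbf{Result 2.} \emph{The following statements are
equivalent near the operating point.}
\begin{enumerate}
\item[(i)] \emph{Some continuous $\alpha$ and $\Phi$ give a separable JSA whose
modulus has a strict local maximum at the origin.}
\item[(ii)] \emph{$\kappa\equiv0$.}
\item[(iii)] \emph{There are a real cubic polynomial $\Gamma(u,v)$ and
functions $v_j$ of frequency such that each pair $(u_j,v_j)$ moves along the
curve $\Gamma=0$ according to}
\begin{equation}\label{eq:flow}
u_j'=e_j\,\partial_v\Gamma,\qquad v_j'=-e_j\,\partial_u\Gamma ,
\end{equation}
\emph{and at zero detuning the three points $(u_j,v_j)$ lie on a line that is
not contained in the curve.}
\end{enumerate}
\emph{When they hold, the design (\ref{eq:design}) is exactly separable at every
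bandwidth. Up to constant factors, it gives the only moduli $|\alpha|$ and
$|\Phi|$ that satisfy (i).}\medskip

The proof is in Appendix~\ref{app:exact}. For a smooth cubic, the $u_j$ are
elliptic functions of frequency. Linear dispersion is the degenerate case of
three vertical lines. There $M=0$, and we recover the Gaussians of
Ref.~\cite{QB}.

Result 2 has a classical background. Energy conservation, the definition of
$\Delta$ and separability are three ``abelian relations'' of the web of curves
on which $x$, $y$, $p$ or $\Delta$ is constant. Lie's theorem associates an
algebraic curve with any such web \cite{PP}, and curvature criteria for the
existence of three relations are known \cite{GL}. Our passage from (ii) to
(iii) is a special case of that theorem, proved by the usual argument for the
converse of Abel's theorem \cite{PP,Griffiths}. Related functional equations
occur in integrable systems \cite{BB} and in wave kinetics \cite{ZS}. What we
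add is the connection with photon purity, the explicit design and the sharp
quantitative law of Result~1.

One exactly pure source is particularly simple. Suppose that all three fields
share a dispersion relation that is cubic in the absolute frequency,
$k=k_0+k_1\omega+\beta_3(\omega-\omega_0)^3/6$, as in a third-order model of
type-0 downconversion. Then $ab<0$ when $2\omega_0$ lies between
$\omega_p+\omega_s$ and $\omega_p+\omega_i$. Direct expansion gives
\begin{equation}
Z_0+\Delta=\tfrac12\beta_3\,\omega_s\omega_i(\omega_p-2\omega_0),
\end{equation}
with $Z_0$ a nonzero constant. Thus $\log|Z_0+\Delta|$ is a sum of functions of
the three separate frequencies. Equations (\ref{eq:key}) and (\ref{eq:dM})
below then give $M=-2/(Z_0+\Delta)$ and $\kappa\equiv0$. With $\nu=Z_0^2/2w^2$,
the PMF has the shape of a Gamma distribution:
\begin{equation}
\Phi=(1+\Delta/Z_0)^{\nu}e^{-\nu\Delta/Z_0},\qquad
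\chi(z)\propto e^{-iZ_0z}\,(1-iZ_0z/\nu)^{-\nu-1},
\end{equation}
where $\Phi$ is set to zero for $\Delta/Z_0<-1$. With the pump of
Eq.~(\ref{eq:design}) this source has $\Pur=1$, whereas every Gaussian design
leaves an impurity of order $\sigma^2$.

In conclusion, we have found the limit that dispersion places on heralded
purity, together with a pump and a nonlinearity profile that reach it. The
leading correction to the Gaussian design requires only a skewed pump spectrum
and a cubic phase in the poling. Both are of the kind that amplitude pulse
shapers \cite{Faleo} and algorithms for complex target profiles
\cite{Schlosser} are built to produce.

Our results are analytic, and we report no simulation or experiment. Result 1
is asymptotic in the bandwidth. It does not cover high gain, fabrication
errors, a minimum domain width or the asymmetric case $ab=0$. For picosecond
photons in bulk crystals, other imperfections are likely to dominate. The
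improvement should matter most for short photons and for strongly dispersive
waveguides, where it will be worthwhile to map the zeros of $\kappa$.

\appendix

\section{Dispersion identities}\label{app:id}

In this appendix $a$ and $b$ are functions of position. We have $\Pi_s=a(a-b)$,
$\Pi_i=b(b-a)$ and $\Pi_p=ab$, and
\begin{equation}
\partial_\Delta=\frac{\partial_x-\partial_y}{a-b},\qquad
\partial_p=\frac{a\,\partial_y-b\,\partial_x}{a-b}.
\end{equation}
Applying these operators to $ab$ gives
\begin{equation}\label{eq:dab}
\partial_p(ab)=N,\qquad \partial_\Delta(ab)+k_p''=-abM .
\end{equation}
Let $S=A(p)+B(\Delta)$ for any two functions $A$ and $B$. Since
$\Delta_{xy}=k_p''$,
\begin{equation}\label{eq:key}
S_{xy}=A''+abB''+k_p''B',\qquad
\partial_\Delta S_{xy}=ab\,(B'''-MB'') .
\end{equation}

To differentiate $M$, write $(\omega_s,\omega_i,\omega_p)=(x,y,p)$ for the
detunings and $q_j=e_jk_j''/\Pi_j$, so that $M=\sum_jq_j$. The operator
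$\delta=-(ab)^{-1}\partial_p$ satisfies $\delta\omega_j=e_j/\Pi_j$. Hence
$\delta u_j=q_j$ and
\begin{equation}
\delta q_j=\frac{k_j'''}{\Pi_j^2}-q_j\sum_{l\ne j}\frac{q_j-q_l}{u_j-u_l}.
\end{equation}
In the sum over $j$, the terms $q_jq_l/(u_j-u_l)$ cancel by antisymmetry. What
remains is Eq.~(\ref{eq:kappa}), so
\begin{equation}\label{eq:dM}
\partial_pM=-ab\,\kappa .
\end{equation}
Combining Eqs.~(\ref{eq:key}) and (\ref{eq:dM}), for any $A,B,G,H$ we obtain
\begin{equation}\label{eq:L}
\partial_p\,\frac1{ab}\,\partial_\Delta\partial_x\partial_y
\big[A(p)+B(\Delta)-G(x)-H(y)\big]=ab\,\kappa\,B''(\Delta).
\end{equation}
For merely continuous functions, Eqs.~(\ref{eq:key}) and (\ref{eq:L}) hold as
distributions, by mollifying each one-variable function.

\section{Tailoring the pump and the nonlinearity}\label{app:upper}

\emph{Scaled variables.} Define $\theta\in(0,\pi/2)$ by $\sin^2\theta=a/(a-b)$,
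and put
\begin{equation}
t=\sin^2\theta\cos^2\theta=\frac{|ab|}{(a-b)^2},\qquad
q=\sin^2\theta-\cos^2\theta=\frac{a+b}{a-b}.
\end{equation}
Then $q^2=1-4t$ and $(a-b)^2(1-t)=a^2-ab+b^2$. With $X=x/(\sigma\cos\theta)$ and
$Y=y/(\sigma\sin\theta)$,
\begin{equation}
P=\frac p\sigma=X\cos\theta+Y\sin\theta,\qquad
D_\sigma=\frac\Delta w\;\longrightarrow\;D=X\sin\theta-Y\cos\theta .
\end{equation}
The limit holds as $\sigma\to0$, with all derivatives, on compact sets. Note
that $(P,D)$ are orthonormal coordinates.

Let $\epsilon$ be the $L^2$ distance of a normalised JSA from the set of product
functions. Its largest Schmidt probability is $\lambda=1-\epsilon^2$, and
$\lambda^2\le\Pur\le\lambda^2+(1-\lambda)^2$. Also $\Pur\le\lambda$. Hence
$\Pur\to1$ if and only if $\epsilon\to0$, and in that case
\begin{equation}\label{eq:eps}
1-\Pur=2\epsilon^2+O(\epsilon^4).
\end{equation}

\emph{A perturbation formula.} Both the design (\ref{eq:design}) and the matched
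Gaussian design have the form $f\propto e^{-S/2w^2}$, with $S$ independent of
$\sigma$ and
\begin{equation}
S=\tfrac12(|ab|p^2+\Delta^2)+O(r^3)=\tfrac12(\Pi_sx^2+\Pi_iy^2)+O(r^3),
\qquad r^2=x^2+y^2 .
\end{equation}
On a small window, $S\ge cr^2$ with $c>0$. Write $f\propto g(X)h(Y)e^{-\rho_\sigma}$, where
\begin{equation}
gh=e^{-[S(x,0)+S(0,y)]/2w^2},\qquad
\rho_\sigma=\frac1{2w^2}\int_0^x\!\!\int_0^yS_{xy}.
\end{equation}
Suppose that $S_{xy}=O(r^m)$. Then $\sigma^{-m}\rho_\sigma$ is bounded by a
fixed polynomial in $|X|,|Y|$ and converges to a polynomial $\rho$. Both $gh$
and $ghe^{-\rho_\sigma}$ are bounded by a fixed Gaussian and converge to
$e^{-(X^2+Y^2)/4}$. By dominated convergence,
$\sigma^{-m}gh(e^{-\rho_\sigma}-1)\to-\rho\,e^{-(X^2+Y^2)/4}$ in $L^2$.

Now regard the perturbation as a block operator relative to $g$, $h$ and their
orthogonal complements. A rank-one operator within $O(\sigma^m)$ of $gh$ can
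match three of the blocks arbitrarily. Its fourth block, between the two
complements, is $O(\sigma^{2m})$. Therefore
\begin{equation}\label{eq:pert}
\epsilon^2/\sigma^{2m}\to\langle(\rho^\perp)^2\rangle .
\end{equation}
The average is over independent standard normal $X$ and $Y$. The function
$\rho^\perp$ is the part of $\rho$ spanned by the Hermite products
$\He_j(X)\He_l(Y)$ with $j,l\ge1$, and it is determined by $\rho_{XY}$.

Dominated convergence also shows that the three quantities in
Eq.~(\ref{eq:class}) approach their Gaussian values. The first is
$\tau[1+o(1)]$. Enlarging $w$ by a factor $1+o(1)$ therefore makes the designs
admissible without altering any leading term.

\emph{Gaussian design.} Here $S=(|ab|p^2+\Delta^2)/2$. Equations
(\ref{eq:dab}) and (\ref{eq:key}) give $S_{xy}=Np+|ab|M\Delta+O(r^2)$. Thus
$m=1$ and
\begin{equation}\label{eq:c}
\rho_{XY}=\frac{\sqrt t}{2|ab|}\big(NP+|ab|^{3/2}MD\big)\equiv c_XX+c_YY .
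\end{equation}
It follows that $\rho^\perp=[c_X\He_2(X)Y+c_YX\He_2(Y)]/2$, whose mean square is
$|\mathbf c|^2/2$. Hence $1-\Pur=|\mathbf c|^2\sigma^2+o(\sigma^2)$, which is the
right-hand side of Eq.~(\ref{eq:PG}).

\emph{Optimal design.} First omit the $\eta$ terms. By Eqs.~(\ref{eq:AB}) and
(\ref{eq:key}), $S_{xy}=0$ on $\Delta=0$, and
$\partial_\Delta S_{xy}=abB''[M(0,\Delta)-M(p,\Delta)]$. Equation (\ref{eq:dM})
then gives the exact expression
\begin{equation}\label{eq:resid}
S_{xy}=\int_0^\Delta d\Delta'\,(ab)(p,\Delta')\,B''(\Delta')
\int_0^pdp'\,(ab\kappa)(p',\Delta') .
\end{equation}
Its leading term is $a^2b^2\kappa\,p\Delta$, so $m=2$. Restoring the $\eta$
terms, we find
\begin{equation}\label{eq:rhoXY}
\rho_{XY}=\gamma PD+6\eta|ab|\sqrt t\,(P^2-D^2),\qquad
\gamma=\frac{a^2b^2\kappa}{2(a-b)} .
\end{equation}

Introduce the operator
\begin{equation}
\mathcal D=\partial_P\partial_D\partial_X\partial_Y
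=\sqrt t\,(\partial_X^3\partial_Y-\partial_X\partial_Y^3)
+q\,\partial_X^2\partial_Y^2 .
\end{equation}
It satisfies $\mathcal De^{-(X^2+Y^2)/2}=\Psi e^{-(X^2+Y^2)/2}$, where
\begin{equation}\label{eq:Psi}
\Psi=\sqrt t\,[\He_3(X)Y-X\He_3(Y)]+q\,\He_2(X)\He_2(Y),\qquad
\langle\Psi^2\rangle=12t+4q^2=4(1-t).
\end{equation}
Differentiating,
\begin{equation}
\Psi_{XY}=3\sqrt t\,(X^2-Y^2)+4qXY=4(1-t)PD+q\sqrt t\,(P^2-D^2).
\end{equation}
The value of $\eta$ in Eq.~(\ref{eq:design}) makes Eq.~(\ref{eq:rhoXY}) equal to
$\gamma\Psi_{XY}/[4(1-t)]$. Therefore $\rho^\perp=\gamma\Psi/[4(1-t)]$, and
\begin{equation}
1-\Pur=\frac{\gamma^2\sigma^4}{2(1-t)}+o(\sigma^4).
\end{equation}
This is the right-hand side of Eq.~(\ref{eq:Pstar}).

If $\kappa=O(r^n)$ with $n\ge1$, then $\eta=0$ and Eq.~(\ref{eq:resid}) is
$O(r^{n+2})$, so $1-\Pur=O(\sigma^{2n+4})$. If $\kappa\equiv0$, then
$S_{xy}\equiv0$ and the JSA is exactly separable.

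\section{Bound for arbitrary pumps and crystals}\label{app:lower}

The purity is the integral of $f(x,y)f^*(x',y)f(x',y')f^*(x,y')$, so replacing
$f$ by $|f|=|\alpha||\Phi|$ cannot lower it. The replacement also preserves
admissibility. We may therefore take $f\ge0$.

Consider any admissible sequence with $\sigma\to0$, and let $F$ be the
normalised JSA in the variables $(X,Y)$. We may assume that $\epsilon\to0$,
since otherwise there is nothing to prove. We pass to subsequences freely,
starting from one that realises the lower limit in question.

\emph{The limit is Gaussian.} By Eq.~(\ref{eq:class}), $F$ is bounded in $H^1$,
has bounded second moments and obeys $\|\partial_XF\|\le1/2$. Rellich's theorem
and the moment bound give $F\to F_0$ in $L^2(\mathbb R^2)$, with $\|F_0\|=1$ and
$\|\partial_XF_0\|\le1/2$. Since $\epsilon\to0$, the limit $F_0$ is a product in
$(X,Y)$.

On each large fixed square in the coordinates $(P,D_\sigma)$, $F$ is exactly a
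product of two one-variable functions. Its $H^1$ norm there is bounded above,
and its $L^2$ norm is bounded below. If the two factors are scaled to equal
$L^2$ norms, each is therefore bounded in $H^1$ of an interval, and so converges
uniformly along a subsequence. By a diagonal argument, $F\to F_0$ locally
uniformly, and $F_0$ is also a product in $(P,D)$.

We now use the Darmois--Skitovich theorem \cite{KLR}. It states that if $X$ and
$Y$ are independent, and two linear forms in them with all coefficients nonzero
are also independent, then $X$ and $Y$ are normal. Applied to the density
$F_0^2$, it shows that $X$ and $Y$ are normal. Their variances are equal,
because $P$ and $D$ are uncorrelated. Call this common variance $V$. Since
$\|\partial_XF_0\|^2=1/(4V)$, we have
\begin{equation}
V\ge1 .
\end{equation}
In particular, $F_0$ is positive everywhere. Let
$\hat B(D_\sigma)=\log|\Phi|$. Up to additive constants, $\hat B$ converges
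locally uniformly to a quadratic with second derivative $-1/(2V)$.

\emph{Taking logarithms.} Let $g(X)h(Y)$ be a closest product to $F$, with
$g,h\ge0$ and $\|h\|=1$. The Schmidt equations $g=\int Fh\,dY$ and
$h=\lambda^{-1}\int Fg\,dX$ bound $g$ and $h$ in $H^1$. Hence $gh\to F_0$ locally
uniformly as well. On any fixed compact set, the function
\begin{equation}
E=\log|\alpha|+\log|\Phi|-\log g-\log h
\end{equation}
is therefore continuous for small $\sigma$. Here the normalisation of $F$ has
been absorbed into $\alpha$. By the mean value theorem,
$F-gh=[1+o(1)]F_0E$ uniformly on that set. For any $\psi$ supported in it,
\begin{equation}\label{eq:CS}
\Big|\int E\psi\Big|\le[1+o(1)]\,\epsilon\,\|\psi/F_0\| .
\end{equation}

\emph{The obstruction.} In scaled variables, Eq.~(\ref{eq:L}) reads
\begin{equation}\label{eq:Ls}
\mathcal D_\sigma E=2\sigma^2\gamma_\sigma\,\hat B''(D_\sigma),\qquad
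\gamma_\sigma=-\tfrac12\sqrt{t\,|ab|_0}\;(ab\kappa)(x,y).
\end{equation}
Here $\mathcal D_\sigma=\partial_P\,[(ab)_0/ab]\,\partial_{D_\sigma}\partial_X\partial_Y$,
and the subscript $0$ denotes the value at the origin. The coefficients of
$\mathcal D_\sigma$ converge to those of $\mathcal D$, and
$\gamma_\sigma\to\gamma$, with all derivatives on compact sets.

Integrate Eq.~(\ref{eq:Ls}) against $\varphi\in C_c^\infty$. On the right, move
both derivatives off $\hat B$ and use its uniform convergence. The integral is
$-\sigma^2[(\gamma/V)\int\varphi+o(1)]$. On the left, move all derivatives onto
$\varphi$ and apply Eq.~(\ref{eq:CS}). This gives
\begin{equation}\label{eq:test}
\frac{|\gamma|}V\Big|\int\varphi\Big|
\le\Big(\liminf\frac\epsilon{\sigma^2}\Big)\,\|\mathcal D\varphi/F_0\| .
\end{equation}
Take $\varphi=F_0^2\,\zeta(X/R,Y/R)$, where $\zeta$ is a smooth cutoff equal to
one near the origin, and let $R\to\infty$. Then $\int\varphi\to1$. By
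Eq.~(\ref{eq:Psi}), $\|\mathcal D\varphi/F_0\|\to2\sqrt{1-t}/V^2$. Hence
\begin{equation}
\liminf\frac{\epsilon^2}{\sigma^4}\ge\frac{V^2\gamma^2}{4(1-t)}
\ge\frac{\gamma^2}{4(1-t)} .
\end{equation}
Together with Eq.~(\ref{eq:eps}) and Appendix~\ref{app:upper}, this proves
Eq.~(\ref{eq:Pstar}).

Next suppose that the Taylor series of $\kappa$ starts at degree $n$. Then
$\sigma^{-n}\gamma_\sigma$ converges to a nonzero polynomial $\gamma_n$. If
$\epsilon=o(\sigma^{n+2})$ along some admissible sequence, the same test would
give $\int\gamma_n\varphi=0$ for every $\varphi$, which is impossible. So
$1-\Pur_\ast$ is at least a positive multiple of $\sigma^{2n+4}$.

\emph{Gaussian designs.} If $|\alpha|$ and $|\Phi|$ are Gaussian, the
coefficients of their scaled logarithms converge. For $B=\log|\Phi|$ this means
$B''=-[1+o(1)]/(2Vw^2)$ and $B'=O(1/w)$ on compact sets of $(X,Y)$. Equations
(\ref{eq:dab}) and (\ref{eq:key}) give
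\begin{equation}
\partial_pE_{xy}=NB''+k_p'''B',\qquad \partial_\Delta E_{xy}=-abMB''.
\end{equation}
In scaled form, $\sigma^{-1}\nabla E_{XY}\to-\mathbf c/V$, with $\mathbf c$ from
Eq.~(\ref{eq:c}). If $\mathbf c\ne0$, repeat the test above with $\mathcal D$
replaced by $(\mathbf c\cdot\nabla/|\mathbf c|)\,\partial_X\partial_Y$. The
limiting norm on the right of Eq.~(\ref{eq:test}) is now $\sqrt2\,V^{-3/2}$. We
obtain $\liminf\epsilon^2/\sigma^2\ge V|\mathbf c|^2/2\ge|\mathbf c|^2/2$. This
proves Eq.~(\ref{eq:PG}) and completes the proof of Result 1.

\section{Exactly separable joint spectral amplitudes}\label{app:exact}

\emph{(i) and (ii) are equivalent.} Appendix~\ref{app:upper} showed that (ii)
implies (i). Conversely, assume (i), and put $\tilde A=\log|\alpha|$ and
$\tilde B=\log|\Phi|$ near the origin. Separability and Eq.~(\ref{eq:key}) give
$\tilde B'''=M\tilde B''$ as distributions in $(p,\Delta)$. Averaging over $p$
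against a test function turns this into an ordinary differential equation with
a smooth coefficient. So $\tilde B''$ is smooth, and is either identically zero
or nowhere zero.

The first case is excluded, because $\tilde B$ has a strict maximum at $0$. Thus
$M=\tilde B'''/\tilde B''$ is independent of $p$, and $\kappa\equiv0$ by
Eq.~(\ref{eq:dM}). Moreover, $\tilde B'(0)=0$ and $\tilde B''(0)<0$. The first
identity in Eq.~(\ref{eq:key}) shows that $\tilde A$ is smooth, with
$\tilde A''=-(ab)(p,0)\tilde B''(0)$. The maximum gives $\tilde A'(0)=0$. This
is Eq.~(\ref{eq:design}) with $\tilde B''(0)=-1/2w^2$, which proves uniqueness.

\emph{(ii) implies (iii).} For the functions in Eq.~(\ref{eq:AB}) we now have
$A(p)+B(\Delta)=G(x)+H(y)$. Set $v_s=G'$, $v_i=H'$ and $v_p=A'$. Differentiating
in $x$ and in $y$ shows that all three points lie on one line:
\begin{equation}\label{eq:line}
v_j=mu_j+\ell,\qquad m=-B'(\Delta),\quad \ell=A'+B'u_p .
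\end{equation}
Since $\partial_pm=0$, $\partial_\Delta m=-B''\ne0$ and
$\partial_p\ell=-abB''\neq0$, we can use $(m,\ell)$ as coordinates.
Differentiating Eq.~(\ref{eq:line}) gives, for the detunings $\omega_j$,
\begin{equation}\label{eq:r}
e_j\,d\omega_j=r_j\,(u_j\,dm+d\ell),\qquad r_j=\frac{e_j}{v_j'-mu_j'} .
\end{equation}
Energy conservation, $\sum_je_jd\omega_j=0$, yields $\sum r_j=\sum r_ju_j=0$.
Consequently
\begin{equation}
R(u)\equiv\sum_j\frac{r_j}{u-u_j}=\frac{c(m,\ell)}{Q(u)},\qquad
Q(u)=\prod_j(u-u_j),
\end{equation}
where $c\ne0$ because the residues $r_j$ are nonzero.

Equation (\ref{eq:r}) also implies $\partial_mu_j=u_j\partial_\ell u_j$ and
$\partial_mr_j=\partial_\ell(u_jr_j)$. Hence
\begin{equation}
(\partial_m-u\,\partial_\ell)\frac{r_j}{u-u_j}=-\partial_\ell r_j ,
\end{equation}
and the sum over $j$ vanishes. So $Q/c=1/R$ depends on $m$ and $\ell$ only
through $mu+\ell$. Write it locally as $-\Gamma(u,mu+\ell)$. The function
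$\Gamma$ is cubic along an open set of lines, so
$(\partial_u+m\partial_v)^4\Gamma=0$ for an interval of $m$. All its fourth
derivatives therefore vanish, and it is a cubic polynomial.

By construction, $\Gamma$ vanishes at $(u_j,v_j)$ but not on the whole line. The
residue of $R$ at $u_j$ is $r_j=-1/(\Gamma_u+m\Gamma_v)$. Comparing with
Eq.~(\ref{eq:r}),
\begin{equation}
e_j(v_j'-mu_j')=-(\Gamma_u+m\Gamma_v).
\end{equation}
Varying $m$ at fixed $\omega_j$ gives Eq.~(\ref{eq:flow}).

\emph{(iii) implies (ii).} The given line is not vertical, since the $u_j$ are
distinct. On it, $\Gamma$ is a nonzero cubic with three simple roots. Each
nearby line $v=mu+\ell$ therefore meets the three arcs at detunings
$\omega_j(m,\ell)$. These obey Eq.~(\ref{eq:r}) with
$r_j=-1/(\Gamma_u+m\Gamma_v)$.

Write $\Gamma(u,mu+\ell)=-Q(u)/c$. The leading coefficient $-1/c$ depends on $m$
alone, and $r_j=c/\Pi_j$. Thus $\sum r_j=\sum r_ju_j=0$ and $\sum r_ju_j^2=c$.
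The first two relations give $\omega_s+\omega_i=\omega_p$, and $(x,y)$ are local
coordinates because $r_sr_i(u_s-u_i)\ne0$. The third gives
\begin{equation}
d\Delta=-\sum_je_ju_j\,d\omega_j=-c(m)\,dm ,
\end{equation}
so $m$ is a function of $\Delta$ with nonzero derivative. Finally,
$\sum_je_jv_j\,d\omega_j=-m\,d\Delta$. Integrating gives
$A(p)+B(\Delta)=G(x)+H(y)$ with $B'=-m$, and so $B''\ne0$. Equation (\ref{eq:L})
then forces $\kappa\equiv0$.

\section{Domain-level model}\label{app:domain}

A poled crystal has nonlinearity $d(z)=\pm1$ on $|z|\le L/2$, and its PMF is
$\int d(z)e^{-i(k_g+\Delta)z}dz$. The bounds of Appendix~\ref{app:lower} already
apply to it. We show here that, for any fixed $J$, such a crystal with
$L=O\big(w^{-1}\sqrt{\log(1/w)}\big)$ reproduces the scaled PMF of
Eq.~(\ref{eq:design}), up to normalisation, with error $O(w^J)$ in $H^1$. For
large $J$ this error affects neither admissibility nor any leading term in
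Result 1. We take the window small enough that $|\Delta|\le|k_g|$.

First expand $\Phi(wD)$ in powers of $w$ at fixed $D$. The result is
$e^{-D^2/4}$ times a polynomial. On the window, the remainder and its
$D$-derivative are bounded by $w^J$ times a fixed Gaussian. The corresponding
profile $\chi$ is $e^{-w^2z^2}$ times a polynomial in $wz$, of fixed degree and
with bounded coefficients. We scale it so that $\max|\chi|=1$.

Next form the real function $\tilde d=\mathrm{Re}(\chi e^{ik_gz})$. Its
counter-rotating term contributes only a Gaussian tail to the window. Cutting
$\tilde d$ off at $|wz|=C\sqrt{\log(1/w)}$ costs $O(w^J)$ for large enough $C$,
by Plancherel's theorem.

Finally, we use Markov's moment theorem \cite{KN}. It states that for any
function on an interval with values in $[-1,1]$, there is a $\pm1$ step
function, with at most $I$ sign changes, that has the same moments of orders
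$0,\dots,I-1$. Apply it to $\tilde d$ on cells of length at most $1/|k_g|$, and
call the resulting pattern $d$. Expanding $e^{-i(k_g+\Delta)z}$ about each cell
centre shows that the PMF changes by at most $2L/I!$, and its derivative by
$O(L^2/(I-1)!)$. Taking $I$ to be a large multiple of $\log(1/w)$ makes both
errors smaller than the required power of $w$. This construction uses domains
shorter than the coherence length and places no lower bound on their widths.

\end{document}
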